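\documentclass[12pt,fleqn]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\ve}{\varepsilon}

\title{Sine-kernel determinant on two large intervals:\\ a short derivation of the constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fahs and Krasovsky on the constant term in the
Deift--Its--Zhou asymptotics of the sine-kernel determinant on two large intervals.
We deform the intervals so that the argument of the $\theta$-function remains a fixed integer.
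The derivative of the determinant along this deformation is found from an elementary
energy inequality, without local parametrices or computations with $\theta$-functions.
\end{abstract}

\section{Introduction}

For a finite union $A$ of bounded intervals, set
\[
P_s(A)=\det(I-K_s)_{L^2(A)},\qquad K_s(x,y)=\frac{\sin s(x-y)}{\pi(x-y)}.
\]
This is the probability that the sine process of unit density, the bulk limit of the
Gaussian Unitary Ensemble, has no points in $\frac s\pi A$. We write $K=K_1$ and $P=P_1$, so that
$P_s(A)=P(sA)$. Translations of $A$ do not change $P(A)$.

For one interval,
\begin{equation}\label{1gap}
\log P((-r,r))=-\frac{r^2}{2}-\frac14\log r+c_0+\bigO(r^{-1}),\quad r\to\infty,
\qquad c_0=\frac1{12}\log2+3\zeta'(-1).
\end{equation}
This formula goes back to des Cloizeaux and Mehta \cite{CM} and Dyson \cite{Dyson}.
The form of the expansion was proved by Deift, Its, and Zhou \cite{DIZ}, and the value of $c_0$ by
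Krasovsky \cite{K04} and Ehrhardt \cite{Ehrhardt}; see also \cite{DIKZ}.
For several intervals, Widom \cite{Widom} showed that the asymptotics contain an oscillating term,
and in \cite{DIZ} this term was expressed through $\theta$-functions.
To state the result for two intervals we need some notation.

Let $A=(a_1,b_1)\cup(a_2,b_2)$, $a_1<b_1<a_2<b_2$, and let $\T$ be the set of the four endpoints.
Sums and products over $a$, $a'$ are taken over $\T$. Put $\ve_a=-1$ if $a$ is a left endpoint and
$\ve_a=1$ if it is a right one. Let $p(z)=\prod_a(z-a)$, and let $q$ be the monic quadratic polynomial such that
\begin{equation}\label{defq}
\int_{a_k}^{b_k}\frac{q(x)\,dx}{\sqrt{|p(x)|}}=0,\qquad k=1,2.
\end{equation}
A nonzero polynomial of degree at most $1$ cannot change sign on both intervals. Hence $q$ exists, is unique, and
depends smoothly on the endpoints, and $q(z)=(z-x_1)(z-x_2)$ with $x_k\in(a_k,b_k)$.
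Take the branch of $p(z)^{1/2}\sim z^2$ analytic outside $\overline A$.
By \eqref{defq}, the function $\psi=q/p^{1/2}$ has zero periods around both intervals, and so has no residue at infinity.
Define $G_0$, $I_0$, $J_0$, $\Omega$, $\tau$ by
\begin{equation}\label{G0}
\psi(z)=1+\frac{G_0}{z^2}+\bigO(z^{-3}),\qquad z\to\infty,
\end{equation}
\[
I_0=\int_{a_2}^{b_2}\frac{dx}{\sqrt{|p(x)|}},\qquad J_0=\int_{b_1}^{a_2}\frac{dx}{\sqrt{|p(x)|}},\qquad
\Omega=\frac1{I_0},\qquad \tau=i\frac{J_0}{I_0}.
\]
When $A$ is replaced by $sA$, the quantities $x_k$ and $\Omega$ are multiplied by $s$, and $G_0$ by $s^2$.

Now fix $-1<v_1<v_2<1$ and let $B=(-1,v_1)\cup(v_2,1)$. The result of \cite{DIZ}, in the form given in
\cite{FK}, is that for some constants $\widehat G_1$, $c_1$ independent of $s$,
\begin{equation}\label{DIZ}
\log P_s(B)=-s^2G_0+\widehat G_1\log s+\log\theta_3(s\Omega;\tau)+c_1+\bigO(s^{-1}),\qquad s\to\infty.
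\end{equation}
Here $G_0$, $\Omega$, $\tau$ correspond to $B$, and
$\theta_3(z;\tau)=\sum_{m\in\mathbb Z}e^{2\pi imz+\pi i\tau m^2}$.
In \cite{DIZ}, $\widehat G_1$ is given as a mean value of a combination of $\theta$-functions, and $c_1$ is left open.
Fahs and Krasovsky \cite{FK} evaluated both.

\begin{Thm}\label{Thm}
For any $-1<v_1<v_2<1$, the constants in \eqref{DIZ} are
\[
\widehat G_1=-\frac12,\qquad
c_1=-\frac12\log\frac{I_0}{\pi}-\frac18\sum_{y\in\{-1,v_1,v_2,1\}}\log|q(y)|+2c_0.
\]
\end{Thm}

The proof in \cite{FK} starts from two distant intervals, for which the determinant factorizes, and integrates a
differential identity in the endpoints. It requires a steepest descent analysis with $\theta$-functions and
Bessel parametrices, including the first correction term, uniformly as the torus degenerates. The result is then
averaged over fast oscillations and integrated by means of a series of $\theta$-function identities.
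Krasovsky and Maroudas \cite{KM} treated the Airy kernel along the same lines.
The purpose of this paper is to prove Theorem \ref{Thm} without these steps.

\begin{Remark}
The only asymptotic results we quote are \eqref{1gap} and \eqref{DIZ}, the latter with unspecified $\widehat G_1$, $c_1$.
Both are also used in the proof in \cite{FK}. There, \eqref{DIZ} supplies the error term, and the $\theta$-term is derived anew;
we take both from \eqref{DIZ}. We do not consider the double-scaling extensions of \eqref{DIZ} which are also obtained in \cite{FK}.
\end{Remark}

\bigskip

Our strategy is as follows. To identify $\widehat G_1$ and $c_1$, it is enough to consider those $s$ for which $s\Omega$ is an
integer $n$. For these $s$, the formula to be proved reads $\log P(sB)=F(sB)+o(1)$, where
\begin{equation}\label{defF}
F(A)=-G_0+\frac14\log[(a_2-a_1)(b_2-b_1)]-\frac18\sum_a\log|q(a)|+2c_0.
\end{equation}
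As in \cite{FK}, we connect $sB$ to a pair of distant intervals, but we do so \emph{keeping $\Omega$ equal to $n$}.
Let $\mu_k$ and $\rho_k$ be the centers and half-lengths of the intervals of $B$, and set
\begin{equation}\label{path}
B_u=\bigcup_{k=1,2}(\mu_k-u\rho_k,\mu_k+u\rho_k),\qquad A_{n,u}=nI_0(B_u)\,B_u,\qquad 0<u\le1,\quad n=1,2,\dots
\end{equation}
Then $\Omega(A_{n,u})=n$ for all $u$, and $A_{n,1}=sB$ with $s=nI_0(B)$. Let
\[
E(n,u)=\log P(A_{n,u})-F(A_{n,u}).
\]
The theorem follows at once, in Section \ref{secproof}, from two lemmas.

\begin{Lemma}[Separation of gaps]\label{Lemsep}
For each $t>0$ the limit $\lim_{n\to\infty}E(n,t/n)$ exists. It is $\bigO(1/t)$ as $t\to\infty$.
\end{Lemma}

\begin{Lemma}[Derivative along the deformation]\label{Lemder}
There exist $C,h_0>0$, depending only on $v_1$, $v_2$, such that
\[
\left|\frac{\partial}{\partial u}E(n,u)\right|\le\frac{C}{nu^2},\qquad \frac{h_0}{n}\le u\le1.
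\]
\end{Lemma}

Lemma \ref{Lemsep} is proved in Section \ref{secsep}. For Lemma \ref{Lemder}, we express in Section \ref{secDI} the rational function
$\sum_a\partial_a\log P/(z-a)$ in terms of a Riemann--Hilbert (RH) problem. Since $\Omega$ is an integer, the
outside parametrix for this problem is algebraic. Since $\Omega$ is constant, the derivative in $u$ involves the
rational function only at $x_1$ and $x_2$ (Section \ref{secder}). At these points $\psi$ vanishes, and because of this
a first-order estimate for the RH problem is sufficient. We obtain it from an energy inequality in Section \ref{secRH}.

The idea of starting from separated gaps, and the expression \eqref{defF}, are from \cite{FK}.
The identity of Section \ref{secDI} is a form of the theorem of Jimbo, Miwa, M\^ori, and Sato \cite{JMMS}, and
the RH problem and its normalization are those of \cite{IIKS,DIZ}.
Deformations which preserve $\Omega$ are the isoperiodic flows studied by Grinevich and Schmidt \cite{GS};
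our equation \eqref{V} can also be viewed as Loewner's equation for the comb map of Marchenko and Ostrovskii \cite{MO}.
The energy inequality is a quantitative version of the argument behind Zhou's vanishing lemma \cite{Zhou}.
That a priori $L^p$ bounds can take the place of local parametrices was shown, for orthogonal polynomials, by Piorkowski \cite{Pior}.

\section{Separation of gaps: proof of Lemma \ref{Lemsep}}\label{secsep}

In Sections \ref{secsep}--\ref{secder}, the symbols $a_k$, $b_k$, $x_k$, $q$, $\psi$, $G_0$ refer to $A=A_{n,u}$, and we write
\[
h=nu.
\]
The constants $c,C>0$, and those implied by $\bigO$ and $\asymp$, depend only on $v_1$, $v_2$.

The substitution $x=\mu_2+u\rho_2\cos\vartheta$ gives
\[
I_0(B_u)=\int_0^\pi\frac{d\vartheta}{\sqrt{(\mu_2-\mu_1+u\rho_2\cos\vartheta)^2-u^2\rho_1^2}},
\]
which is smooth and positive on the closed interval $0\le u\le 1$. Therefore the centers $m_k$ and half-lengths $r_k$ of the
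intervals of $A$ satisfy
\begin{equation}\label{sizes}
m_k=\bigO(n),\qquad a_2-b_1\asymp n,\qquad r_k=hI_0(B_u)\rho_k\asymp h,\qquad \frac{\partial}{\partial u}\log r_k=\bigO(1/u).
\end{equation}
For $x\in(a_k,b_k)$, let $j\ne k$ be the other index, and put $d(x)=\min\{x-a_k,b_k-x\}$,
\begin{equation}\label{defg}
w_k(x)=\frac{|x-x_j|}{\sqrt{(x-a_j)(x-b_j)}},\qquad
g(x)=\int_{a_k}^x\frac{(x_k-y)\,w_k(y)\,dy}{\sqrt{(y-a_k)(b_k-y)}}.
\end{equation}
Condition \eqref{defq} says that $g(b_k)=0$.

\begin{Prop}\label{Propgeo}
We have $d(x_k)\asymp h$, $\;x_k-m_k=\bigO(hu^2)$, and $g(x)\ge c\sqrt{h\,d(x)}$ for $x\in A$.
\end{Prop}

\begin{proof}
Let $\nu$ be the arcsine distribution on $(a_k,b_k)$; its mean is $m_k$. Since $g(b_k)=0$, we have
$x_k=\int yw_k\,d\nu/\int w_k\,d\nu$. By \eqref{sizes}, $w_k\asymp1$. Hence $x_k-a_k\asymp r_k$ and $b_k-x_k\asymp r_k$,
which is the first claim. Writing $(x-a_j)(x-b_j)=(x-m_j)^2-r_j^2$, we see that $w_k=1+\bigO(u^2+|x_j-m_j|/n)$, and so
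\[
|x_k-m_k|\le C\left|\int(y-m_k)(w_k-1)\,d\nu\right|\le Ch\left(u^2+\frac{|x_j-m_j|}{n}\right),\qquad k=1,2.
\]
Substituting here $|x_j-m_j|\le Ch$, we obtain the bound $Chu$, and substituting that, the bound $Chu^2$.
Finally, for $a_k<x\le x_k$ the integrand in \eqref{defg} is positive, and on the left half of $(a_k,x)$ it is at least
$c\sqrt{h/(y-a_k)}$. Thus $g(x)\ge c\sqrt{h(x-a_k)}$. For $x\ge x_k$, integrate from $b_k$ instead.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemsep}]
Fix $t$, put $u=t/n$, and let $n\to\infty$. Then $m_2-m_1\to\infty$, and $r_k\to r_k^*$, where $r_k^*\asymp t$.
Mapping each interval affinely onto $(-1,1)$, we write $P(A)$ as the Fredholm determinant of the $2\times2$ matrix kernel
$r_kK(m_j+r_jx,m_k+r_ky)$, $j,k=1,2$, on $(-1,1)$. This kernel converges uniformly to the diagonal one with entries
$K_{r_k^*}(x,y)$. By Hadamard's inequality we may pass to the limit in the Fredholm series term by term, so that
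\begin{equation}\label{Plim}
P(A)\to P((-r_1^*,r_1^*))\,P((-r_2^*,r_2^*))>0.
\end{equation}
On the other hand, the expansion of $\log\psi$ at infinity and Proposition \ref{Propgeo} give
\[
G_0=\frac12\sum_{k=1,2}(r_k^2+m_k^2-x_k^2)=\frac12(r_1^2+r_2^2)+\bigO(t^3/n).
\]
Moreover, $(a_2-a_1)(b_2-b_1)\sim(m_2-m_1)^2$, and $|q(a_k)|\sim|q(b_k)|\sim(m_2-m_1)r_k^*$. Therefore
\begin{equation}\label{Flim}
F(A)\to\sum_{k=1,2}\left(-\frac{(r_k^*)^2}{2}-\frac14\log r_k^*+c_0\right).
\end{equation}
The lemma follows from \eqref{Plim}, \eqref{Flim}, and \eqref{1gap}.
\end{proof}

\section{Differential identity}\label{secDI}

The material of this section is standard \cite{JMMS,IIKS,DIZ}; we include the proofs.
The operator $K$ on $L^2(A)$ is a compression of the orthogonal projection onto band-limited functions, and no such function
other than zero is supported in $\overline A$. So $I-K$ is invertible and $P(A)>0$. Let
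\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \xi=\begin{pmatrix}1\\-1\end{pmatrix},\qquad
\eta=\begin{pmatrix}1&1\end{pmatrix},\qquad \lambda(z)=e^{iz\sigma_3}\xi,\qquad \Lambda=(I-K)^{-1}\lambda.
\]
The equation $\Lambda=\lambda+K\Lambda$ extends $\Lambda$ to an entire vector function. Define
\[
\Psi(z)=\left(I-\frac1{2\pi i}\int_A\frac{\Lambda(y)\,\eta\,e^{-iy\sigma_3}}{y-z}\,dy\right)e^{iz\sigma_3}.
\]
Since $\eta e^{i(z-y)\sigma_3}\xi=2i\sin(z-y)$, we have $\Psi\xi=\lambda+K\Lambda=\Lambda$. By the Plemelj formula, the boundary
values on $A$ from above and below satisfy $\Psi_+-\Psi_-=-\Lambda\eta=-\Psi_-\xi\eta$. Thus $\Psi$ solves the following problem.

\subsubsection*{RH problem for $\Psi$}
\begin{itemize}
\item[(a)] $\Psi$ is analytic in $\mathbb C\setminus\overline A$, with at most logarithmic singularities at the endpoints.
\item[(b)] On $A$, $\;\Psi_+=\Psi_-(I-\xi\eta)=\Psi_-\begin{pmatrix}0&-1\\1&2\end{pmatrix}$.
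\item[(c)] The function $\Psi(z)e^{-iz\sigma_3}$ is analytic at infinity, where it equals $I$.
\end{itemize}
By Liouville's theorem, $\det\Psi=1$. We will also use the function
\[
L(z)=\frac1{2\pi i}\int_A\frac{dx}{x-z},\qquad L'(z)=\frac1{2\pi i}\sum_a\frac{\ve_a}{z-a},\qquad L_+-L_-=1\ \text{ on }A.
\]

\begin{Lemma}[Differential identity]\label{LemDI}
Let $H_a=\frac{\partial}{\partial a}\log P(A)$, $a\in\T$. Then
\begin{equation}\label{DI}
\sum_a\frac{H_a}{z-a}=1+\frac12\tr\left[(\Psi^{-1}(z)\Psi'(z))^2\right].
\end{equation}
\end{Lemma}

\begin{proof}
Let $\mathcal R(x,y)$ be the kernel of $(I-K)^{-1}K$. Differentiation of the Fredholm series gives the usual formula
$H_a=-\ve_a\mathcal R(a,a)$. The commutator of multiplication by $x$ with $K$ has the kernel $\frac1{2\pi i}\det(\lambda(y),\lambda(x))$.
Since $[x,(I-K)^{-1}]=(I-K)^{-1}[x,K](I-K)^{-1}$ and $K$ is symmetric, we have
$(x-y)\mathcal R(x,y)=\frac1{2\pi i}\det(\Lambda(y),\Lambda(x))$. Hence
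\begin{equation}\label{Ha}
H_a=-\frac{\ve_a}{2\pi i}\det(\Lambda(a),\Lambda'(a)).
\end{equation}
As $\eta\xi=0$, the matrix $\widehat\Psi=\Psi(I+L\xi\eta)$ has no jump, and so it is entire. Also, $\det\widehat\Psi=1$ and
$\widehat\Psi\xi=\Lambda$. Put $X=\widehat\Psi^{-1}\widehat\Psi'$. Then
$\eta X\xi=\det(\xi,X\xi)=\det(\Lambda,\Lambda')$, and $\Psi^{-1}\Psi'$ is conjugate to $X-L'\xi\eta$. Therefore
\[
\frac12\tr\left[(\Psi^{-1}\Psi')^2\right]=\frac12\tr X^2-L'\det(\Lambda,\Lambda').
\]
By \eqref{Ha}, the two sides of \eqref{DI} differ by an entire function. By condition (c), both tend to zero at infinity.
\end{proof}

\section{Estimates for the RH problem}\label{secRH}

Let
\[
\beta(z)=\frac14\sum_a\frac{\ve_a}{z-a}.
\]
In this section we prove

\begin{Prop}\label{PropH}
There exists $h_0$, depending only on $v_1$, $v_2$, such that for $h\ge h_0$,
\[
\sum_a\frac{H_a}{x_k-a}=1+\beta(x_k)^2+\bigO(h^{-3}),\qquad k=1,2.
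\]
\end{Prop}

\subsection{Normalization and outside parametrix}

The function $\phi(z)=\int_{a_1}^z\psi(y)\,dy$ is single-valued in $\mathbb C\setminus\overline A$, and by \eqref{G0},
\begin{equation}\label{phiinf}
\phi(z)=z+\ell-\frac{G_0}{z}+\bigO(z^{-2}),\qquad z\to\infty,
\end{equation}
for some constant $\ell$. On $(a_k,b_k)$ we have $\psi_\pm=\pm ig'$, so $\phi_\pm=\phi(a_k)\pm ig$, with $\phi(a_1)=0$.
To find $\phi(a_2)$, integrate $\phi/p^{1/2}$ over a large circle and contract the contour to $A$. This gives
$2\pi i=2i\phi(a_2)I_0$, that is, $\phi(a_2)=\pi\Omega=\pi n$. Thus
\begin{equation}\label{phijump}
\phi_\pm=\pm ig\quad\text{on }(a_1,b_1),\qquad \phi_\pm=\pi n\pm ig\quad\text{on }(a_2,b_2).
\end{equation}
Set $S(z)=e^{i\ell\sigma_3}\Psi(z)e^{-i\phi(z)\sigma_3}$. Then $S(z)=I+\bigO(z^{-1})$ at infinity. Because $n$ is an integer,
the jump has the same form on both intervals:
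\begin{equation}\label{Sjump}
S_+=S_-\left(Q+2e^{-2g}e_2e_2^T\right),\qquad Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad e_2=\begin{pmatrix}0\\1\end{pmatrix}.
\end{equation}
We compare $S$ with
\[
N(z)=\exp\left(\frac\pi2L(z)Q\right).
\]
Since $e^{\pi Q/2}=Q$, we have $N_+=N_-Q$ on $A$. Furthermore, $N(\infty)=I$, $\det N=1$, and $N^{-1}N'=-i\beta Q$.
We write $|\cdot|$ for the Euclidean norm of vectors and matrices. The eigenvalues of the normal matrix $N$ have moduli
$\prod_a|z-a|^{\pm\ve_a/4}$. So, by \eqref{sizes}, both boundary values of $N$ and $N^{-1}$ are $\bigO((h/d(x))^{1/4})$ on $A$.
By Proposition \ref{Propgeo},
\begin{equation}\label{Nint}
\int_Ae^{-g}\left(|N_-|^2+|N_+^{-1}|^2\right)dx\le C\int_0^\infty\sqrt{\frac hy}\,e^{-c\sqrt{hy}}\,dy=\frac{2C}{c}.
\end{equation}

\subsection{Energy inequality}

\begin{Lemma}\label{Lemenergy}
Let $\chi=S_-e_2$ and $\chi_0=N_-e_2$. Then
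\[
\int_Ae^{-2g}|\chi|^2dx\le\int_Ae^{-2g}|\chi_0|^2dx.
\]
\end{Lemma}

\begin{proof}
Put $Y=S-N$. The function $Y(z)Y(\bar z)^*$ is analytic in the upper half-plane. It is $\bigO(z^{-2})$ at infinity and grows at most like
$|z-a|^{-1/2}$ at an endpoint $a$. By Cauchy's theorem, $\int_{\mathbb R}\tr(Y_+Y_-^*)\,dx=0$.
Outside $\overline A$ the integrand equals $|Y|^2\ge0$. On $A$, by \eqref{Sjump}, $Y_+=Y_-Q+2e^{-2g}\chi e_2^T$, and
$\tr(Y_-QY_-^*)$ is purely imaginary because $Q^*=-Q$. Taking the real part, we obtain
\[
\int_Ae^{-2g}\Re\left[(\chi-\chi_0)^*\chi\right]dx\le0.
\]
It remains to apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Proposition \ref{PropH}}

Let $R=SN^{-1}$. Then $\det R=1$ and $R(\infty)=I$. By \eqref{Sjump}, $R_+-R_-=2e^{-2g}\chi e_2^TN_+^{-1}$ on $A$.
The singularities of $R$ at the endpoints are weaker than $|z-a|^{-1/2}$, so
\[
R(z)=I+\frac1{\pi i}\int_A\frac{e^{-2g(x)}\chi(x)e_2^TN_+^{-1}(x)}{x-z}\,dx.
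\]
By Lemma \ref{Lemenergy} and \eqref{Nint}, the norms of $e^{-g}\chi$ and $e^{-g/2}N_+^{-1}$ in $L^2(A)$ are $\bigO(1)$. Hence
\begin{equation}\label{Rsup}
|R(z)-I|\le C\sup_{x\in A}\frac{e^{-g(x)/2}}{|x-z|},\qquad |R'(z)|\le C\sup_{x\in A}\frac{e^{-g(x)/2}}{|x-z|^2}.
\end{equation}

Let $z$ lie on the circle $|z-x_k|=1$, with $y=|\Im z|>0$. By Proposition \ref{Propgeo} and \eqref{sizes}, there is $\delta>0$, depending only on
$v_1$, $v_2$, such that $|x_k-a|\ge3\delta h$ for all $a\in\T$. Assume $h\ge h_0=1/\delta$.
If $d(x)\le\delta h$, then $|x-z|\ge\delta h$. If $d(x)>\delta h$, then $g(x)\ge ch$ and $|x-z|\ge y$. Since $y\le1$, \eqref{Rsup} gives
\[
|R^{-1}(z)|=|R(z)|\le\frac Cy,\qquad |R'(z)|\le\frac{C}{h^2y^2}.
\]
On the circle, $|z-a|\asymp h$ for $a=a_k,b_k$, while the distances from $z$ to $a_j$, $b_j$, $x_j$, $j\neq k$, are $\asymp n$. Therefore
\begin{equation}\label{circle}
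N^{\pm1}=\bigO(1),\qquad \beta=\bigO(h^{-1}),\qquad \psi=\bigO(h^{-1}),\qquad
M:=N^{-1}R^{-1}R'N=\bigO(h^{-2}y^{-3}).
\end{equation}
As $\Psi=e^{-i\ell\sigma_3}RNe^{i\phi\sigma_3}$, the matrix $\Psi^{-1}\Psi'$ is conjugate to $i\psi\sigma_3-i\beta Q+M$.
Note that $(i\psi\sigma_3-i\beta Q)^2=(\beta^2-\psi^2)I$. By \eqref{DI} and \eqref{circle},
\[
D(z):=\sum_a\frac{H_a}{z-a}-1+\psi(z)^2-\beta(z)^2
=\tr\left[(i\psi\sigma_3-i\beta Q)M\right]+\frac12\tr M^2=\bigO(h^{-3}y^{-6}).
\]
Since $\psi^2=q^2/p$, the function $D$ is rational with poles only in $\T$, so it is analytic in the closed disc $|z-x_k|\le1$.
On the boundary, $|1-(z-x_k)^2|=2y$. The maximum principle applied to $(1-(z-x_k)^2)^6D(z)$ gives $D(x_k)=\bigO(h^{-3})$.
As $q(x_k)=0$, the proposition is proved. \qed

\begin{Remark}
At points where $\psi\asymp1$, the term $\tr(i\psi\sigma_3M)$ would only be $\bigO(h^{-2})$, the size of $\beta^2$,
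and one would have to compute the first correction to $R$.
\end{Remark}

\section{The deformation. Proof of Lemma \ref{Lemder}}\label{secder}

We fix $n$. A dot denotes the derivative in $u$ (at fixed $z$, for functions of $z$), and a prime the derivative in $z$. Let
\[
C_a=\frac{q(a)^2}{|p'(a)|},\qquad a\in\T.
\]

\begin{Prop}\label{PropV}
There exist $\kappa_0$, $\kappa_1$, $\kappa_2$, depending on $n$ and $u$, such that, with
\begin{equation}\label{V}
V(z)=-\frac{\dot\phi(z)}{\phi'(z)}=\kappa_0+\frac{\kappa_1}{x_1-z}+\frac{\kappa_2}{x_2-z},
\end{equation}
we have
\begin{equation}\label{dots}
\dot a=V(a),\qquad \frac{d}{du}\log C_a=-V'(a),\qquad \dot G_0=-\kappa_1-\kappa_2.
\end{equation}
Moreover, $\kappa_1,\kappa_2=\bigO(n^2u)$.
\end{Prop}

\begin{proof}
Define $V$ by the first equality in \eqref{V}. By \eqref{phijump}, $\phi_++\phi_-$ does not depend on $u$. So both $\dot\phi$ and $\phi'$
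change sign across $A$, and $V$ has no jump.

Near an endpoint $a$, the function $f(z)=(\phi(z)-\phi(a))^2$ is analytic in $z$ and smooth in $u$. It has a simple zero at $a$, with
$|f'(a)|=4C_a$. Since $\phi(a)\in\{0,\pi n\}$ does not depend on $u$, we have $V=-\dot f/f'$, and so $V$ is analytic at $a$.
Differentiating $f(a)=0$ in $u$, we obtain $\dot a=V(a)$. Differentiating $\dot f+Vf'=0$ in $z$, we obtain
\[
\frac{d}{du}\left[f'(a)\right]=\dot f'(a)+V(a)f''(a)=-V'(a)f'(a),
\]
which is the second equation in \eqref{dots}.

At infinity, $V=-\dot\ell+\dot G_0/z+\bigO(z^{-2})$ by \eqref{phiinf}. The only remaining singularities of $V$ are at most simple poles at
$x_1$, $x_2$. This proves \eqref{V} and the last equation in \eqref{dots}.

Finally, dividing $\dot b_k-\dot a_k=V(b_k)-V(a_k)$ by $b_k-a_k$, we have, with $j\ne k$,
\[
\frac{\dot r_k}{r_k}=\frac{\kappa_k}{(x_k-a_k)(x_k-b_k)}+\frac{\kappa_j}{(x_j-a_k)(x_j-b_k)}.
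\]
By \eqref{sizes} and Proposition \ref{Propgeo}, $|\kappa_k|\le Cn^2u+Cu^2|\kappa_j|$ for $k=1,2$.
This gives the required bound for $u\le u_0$, where $u_0>0$ depends only on $v_1$, $v_2$. For $u_0\le u\le1$ it holds because,
by scaling, $\kappa_k/n^2$ is a continuous function of $u$ alone.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemder}]
By translation invariance, $\sum_aH_a=0$. So by Propositions \ref{PropV} and \ref{PropH}, for $h\ge h_0$,
\begin{equation}\label{dP}
\frac{d}{du}\log P=\sum_aH_aV(a)=\sum_{k=1,2}\kappa_k\sum_a\frac{H_a}{x_k-a}
=\sum_{k=1,2}\kappa_k\left(1+\beta(x_k)^2\right)+\bigO\left(\frac{n^2u}{h^3}\right).
\end{equation}
To differentiate $F$, note that $\sum_a\log|p'(a)|=\sum_{a\ne a'}\log|a-a'|$, where the sum is over ordered pairs. Hence \eqref{defF} can be written as
\[
F=-G_0+\frac1{16}\left(\sum_{a\ne a'}\ve_a\ve_{a'}\log|a-a'|-\sum_a\log C_a\right)+2c_0.
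\]
By \eqref{V} and \eqref{dots},
\[
\frac{d}{du}\log|a-a'|=\sum_{k=1,2}\frac{\kappa_k}{(x_k-a)(x_k-a')},\qquad
-\frac{d}{du}\log C_a=\sum_{k=1,2}\frac{\kappa_k}{(x_k-a)^2}.
\]
These terms add up to a complete square:
\begin{equation}\label{dF}
\frac{dF}{du}=\sum_{k=1,2}\kappa_k\left(1+\frac1{16}\Big(\sum_a\frac{\ve_a}{x_k-a}\Big)^2\right)
=\sum_{k=1,2}\kappa_k\left(1+\beta(x_k)^2\right).
\end{equation}
Subtracting \eqref{dF} from \eqref{dP} and recalling that $h=nu$, we obtain the lemma.
\end{proof}

\section{Proof of Theorem \ref{Thm}}\label{secproof}

For $h_0\le t\le n$, integration of the bound of Lemma \ref{Lemder} over $t/n\le u\le1$ gives
\[
|E(n,1)|\le|E(n,t/n)|+\frac Ct.
\]
Letting first $n\to\infty$ and then $t\to\infty$, we conclude by Lemma \ref{Lemsep} that $E(n,1)\to0$.

Now let $G_0$, $I_0$, $\Omega$, $\tau$, $q$ refer to $B$, and put $s=nI_0$. Then $A_{n,1}=sB$, and we have shown that, as $n\to\infty$,
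\begin{multline*}
\log P_s(B)=F(sB)+o(1)=-s^2G_0-\frac12\log s+\frac14\log[(1+v_2)(1-v_1)]\\
-\frac18\sum_{y\in\{-1,v_1,v_2,1\}}\log|q(y)|+2c_0+o(1).
\end{multline*}
For these $s$ we have $\theta_3(s\Omega;\tau)=\theta_3(n;\tau)=\theta_3(0;\tau)$. Comparison with \eqref{DIZ} shows that $\widehat G_1=-1/2$ and
\[
c_1+\log\theta_3(0;\tau)=\frac14\log[(1+v_2)(1-v_1)]-\frac18\sum_{y\in\{-1,v_1,v_2,1\}}\log|q(y)|+2c_0.
\]
Substituting the classical value \eqref{theta0} of $\theta_3(0;\tau)$, we obtain the stated expression for $c_1$. \qed

\appendix
\numberwithin{equation}{section}
\section{The value of $\theta_3(0;\tau)$}

Let $\mathbf K$ be the complete elliptic integral of the first kind. The reduction to Legendre form \cite[3.147]{GR} gives, for the set $B$,
\[
I_0=\frac{2\mathbf K(k)}{\sqrt{(1+v_2)(1-v_1)}},\qquad J_0=\frac{2\mathbf K(\sqrt{1-k^2})}{\sqrt{(1+v_2)(1-v_1)}},\qquad
k^2=\frac{(1-v_2)(1+v_1)}{(1+v_2)(1-v_1)}.
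\]
Thus $\tau=i\mathbf K(\sqrt{1-k^2})/\mathbf K(k)$. For this $\tau$, Jacobi's formula \cite[Chapter 22]{WW} states that
$\theta_3(0;\tau)^2=2\mathbf K(k)/\pi$. Hence
\begin{equation}\label{theta0}
\log\theta_3(0;\tau)=\frac12\log\frac{I_0}{\pi}+\frac14\log[(1+v_2)(1-v_1)].
\end{equation}

\end{document}
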